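\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Sepp\"al\"a's theorems]
{A short proof of Sepp\"al\"a's theorems on the approximation rate of
stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{scriptsize}
\subsection*{Abstract}
Let $H:[0,1)\rightarrow[0,\infty)$ be increasing, and let $A_n^2(H)$ be the
infimum of
$$
\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)\,dt
$$
over all time nets $0=t_0<\cdots<t_n=1$. Sepp\"al\"a proved that
$\sqrt{n}A_n(H)$ is bounded exactly when $H$ is integrable, and found growth
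conditions on $H$ which produce the slower rates $n^{-\beta/2}$,
$\beta\in(0,1)$. We give a short, self-contained proof of both theorems. The
two lower bounds follow from one inequality, obtained by merging an arbitrary
net with a prescribed one. The proof also shows that the supremum and the limit
of $\sqrt{2n}A_n(H)$ are both equal to $\int_0^1H(t)\,dt$.
\newline
\newline
\textit{Keywords}: Non-linear approximation; Stochastic integrals; Lower
Riemann sums
\newline
\textit{Mathematics Subject Classification:} 41A25; 60H05
\end{scriptsize}

\smallskip
\hrule
\bigskip

\section{Introduction}

This paper concerns the accuracy with which a stochastic integral can be
replaced by a sum of $n$ terms. Let $X$ be, for instance, the Brownian motion or
the geometric Brownian motion, and consider a square integrable random variable
$$
Z=f(X_1)=\mathbb{E}Z+\int_0^1\lambda_u\,dX_u .
$$
Denote by $a_n^X(Z)$ the $L_2$-distance from $Z$ to the set of sums
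$$
\mathbb{E}Z+\sum_{i=1}^n v_{i-1}(X_{t_i}-X_{t_{i-1}}),
$$
where the knots $0=t_0<\cdots<t_n=1$ are deterministic and $v_{i-1}$ is known at
time $t_{i-1}$. In the Black--Scholes model this is the least quadratic risk of a
hedge that is adjusted at $n$ dates fixed in advance.

The work of C.~and S.~Geiss \cite{GG} and of S.~Geiss and Hujo \cite{GH} reduces
the problem to a deterministic one. There is an increasing function $H=H_XZ$,
recalled in Section 4, such that $a_n^X(Z)$ agrees up to constant factors with
$$
A_n(H)=\inf_{0=t_0<\cdots<t_n=1}
\left(\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)\,dt\right)^{\frac12}.
$$
The same papers establish the rate $1/\sqrt{n}$ under fractional smoothness
assumptions on $Z$, while Hujo \cite{Hujo} showed that this rate fails for some
$Z$. Sepp\"al\"a then proved that it holds if and only if $H$ is integrable
\cite[Theorem 2.3]{Sep}. He also determined the rate for a logarithmic scale of
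non-integrable functions \cite[Theorem 2.5]{Sep}.

Our aim is a simpler proof of these two theorems. We compare with \cite{Sep},
which contains the only earlier proofs known to us. Most of the work there lies
in the lower bounds, and the two are treated by different methods.
\begin{enumerate}
\item[(a)] For the first theorem one takes a sequence of nets achieving the rate
$1/\sqrt{n}$. One has to see that their mesh tends to zero on the set where
$H>0$ and that their last interior knots tend to $1$, and then to pass to the
limit in Riemann sums along these nets \cite[Lemma 3.2]{Sep}.
\item[(b)] For the second theorem the logarithmic weight is compared with a
continuous mixture of powers of $1-t$, and the mixture with a series. A lemma of
Hujo is applied to each term, and a further argument leads from $H+1$ back to
$H$ \cite[Lemmas 3.5--3.8]{Sep}.
\end{enumerate}
We replace both (a) and (b) by the following fact (Lemma \ref{lower}): every
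lower Riemann sum of $H$ with $m$ intervals is at most
$$
\sqrt{2(n+m-1)}\,A_n(H).
$$
The Riemann sum may be chosen freely, so nothing has to be known about the shape
of good nets. Equidistant knots give the lower bound of the first theorem, and
geometric knots give that of the second.

The ingredients have the following origins. The upper bounds use the regular
sequences of Sacks and Ylvisaker \cite{SY}, and a separate last interval, in the
same way as \cite[Lemmas 3.1 and 3.3]{Sep}; we only shorten the computations and
gain a factor $\sqrt2$. The Cauchy--Schwarz step in Lemma \ref{lower} comes from
\cite[Lemma 3.2]{Sep}. What we change is that prescribed knots are inserted
before this step is taken. Adding a fixed finite set to an unknown configuration
is a familiar device for lower bounds in quantization, see the proof of Zador's
theorem in \cite[Section 6]{GL}, and a union of two nets is also implicit in the
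proof of \cite[Lemma 3.8]{Sep}. Finally, limit formulas of the type found in
Theorem \ref{first} are classical in free knot approximation of sufficiently
smooth functions, see \cite{BS} and \cite{BH}.

Section 2 states the two theorems, and Section 3 proves them without using any of
the works cited. Section 4 returns to stochastic integrals.


\section{Results}

Throughout, increasing means non-decreasing and $\mathbb{N}=\{1,2,\dots\}$.
Integrals of non-negative functions may take the value $\infty$. We write
$\mathcal{T}_n$ for the set of time nets $\tau=(t_i)_{i=0}^n$ with
$0=t_0<\cdots<t_n=1$, and we identify a net with its set of knots.

\begin{definition}
For an increasing $H:[0,1)\rightarrow[0,\infty)$ and
$\tau=(t_i)_{i=0}^n\in\mathcal{T}_n$, the error of $\tau$ and the optimal error
are
$$
A(H,\tau):=\left(\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)\,dt
\right)^{\frac12},
\qquad
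A_n(H):=\inf_{\tau\in\mathcal{T}_n}A(H,\tau),
$$
and the lower Riemann sum along $\tau$ is
$$
L(H,\tau):=\sum_{i=1}^n(t_i-t_{i-1})H(t_{i-1}).
$$
\end{definition}

\begin{theorem}\label{first}
Every increasing function $H:[0,1)\rightarrow[0,\infty)$ satisfies
$$
\sup_{n\in\mathbb{N}}\sqrt{n}A_n(H)
=\lim_{n\rightarrow\infty}\sqrt{n}A_n(H)
=\frac{1}{\sqrt2}\int_0^1H(t)\,dt
$$
in $[0,\infty]$. Thus the supremum is finite if and only if $H$ is integrable.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{Sep}, according to which each of the quantities
$\Vert H\Vert_{\mathcal{A}}:=\sup_n\sqrt{n}A_n(H)$ and
$\Vert H\Vert_{\mathcal{H}}:=\int_0^1H(t)\,dt$ is at most $\sqrt2$ times the
other. Here we obtain the identity
$\Vert H\Vert_{\mathcal{H}}=\sqrt2\,\Vert H\Vert_{\mathcal{A}}$.
\end{remark}

To state the result on slower rates, put $\ell(t):=1-\log(1-t)$ for $t\in[0,1)$.

\begin{theorem}\label{second}
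Fix $\alpha\in(\frac12,1)$, constants $c_1,c_2>0$ and a point $s\in[0,1)$. The
following holds for every increasing $H:[0,1)\rightarrow[0,\infty)$ and every
$n\in\mathbb{N}$.
\begin{enumerate}
\item If $(1-t)H(t)\leq c_1\ell(t)^{-\alpha}$ for all $t\in[0,1)$, then
$$
A_n(H)\leq c_1\left(\frac{1}{(1-\alpha)^2}+\frac{1}{2\alpha-1}\right)^{\frac12}
\frac{1}{\sqrt{n^{2\alpha-1}}}.
$$
\item If $(1-t)H(t)\geq c_2^{-1}\ell(t)^{-\alpha}$ for all $t\in[s,1)$, then
$$
A_n(H)\geq\frac{1}{4c_2\,\ell(s)^{\alpha}}\,\frac{1}{\sqrt{n^{2\alpha-1}}}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.5]{Sep} with explicit constants. The constant in (1) is
written there as $c(\alpha)$, but the proof given there also produces the factor
$c_1$. The factor cannot be omitted, because $A_n(cH)=cA_n(H)$ for $c>0$.
\end{remark}


\section{Proof}

Let $H:[0,1)\rightarrow[0,\infty)$ be increasing. We prove one upper and one
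lower estimate, and both theorems are then read off from them.

\begin{lemma}\label{upper}
If $T\in(0,1]$ and $I:=\int_0^TH(t)\,dt<\infty$, then for each $n\in\mathbb{N}$
there are knots $0=t_0<\cdots<t_n=T$ with
$$
\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)\,dt\leq\frac{I^2}{2n}.
$$
\end{lemma}

\begin{proof}
By the intermediate value theorem we can split $[0,T]$ into $n$ intervals, on
each of which $H$ has integral $I/n$ (any splitting will do if $I=0$). As $H$ is
increasing, each such interval $[a,b]$ contributes
\[
\int_a^b(b-t)H^2(t)\,dt\leq\int_a^b\!\int_t^bH(t)H(u)\,du\,dt
=\frac12\left(\int_a^bH(t)\,dt\right)^2=\frac{I^2}{2n^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
For all $n,m\in\mathbb{N}$ and every $\rho\in\mathcal{T}_m$,
$$
L(H,\rho)\leq\sqrt{2(n+m-1)}\,A_n(H).
$$
\end{lemma}

\begin{proof}
Take any $\tau\in\mathcal{T}_n$ and write $\tau\cup\rho=(u_j)_{j=0}^N$, so that
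$N\leq n+m-1$. Inserting knots cannot decrease $L$, since $H$ is increasing. It
cannot increase $A$, since the weight $t_i-t$ is the distance from $t$ to the
next knot. Hence, by the Cauchy--Schwarz inequality,
\[
\begin{split}
L^2(H,\rho)\leq L^2(H,\tau\cup\rho)
&\leq N\sum_{j=1}^N(u_j-u_{j-1})^2H^2(u_{j-1})\\
&=2N\sum_{j=1}^N\int_{u_{j-1}}^{u_j}(u_j-t)H^2(u_{j-1})\,dt\\
&\leq 2NA^2(H,\tau\cup\rho)\leq 2(n+m-1)A^2(H,\tau).
\end{split}
\]
Now take the infimum over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{first}}]
For $\rho=(k/m)_{k=0}^m$, monotonicity gives
$L(H,\rho)=\frac1m\sum_{k=0}^{m-1}H(k/m)\geq\int_0^{1-1/m}H(t)\,dt$. So Lemma
\ref{lower}, and Lemma \ref{upper} with $T=1$, yield
$$
\sqrt{\frac{n}{n+m-1}}\int_0^{1-1/m}H(t)\,dt
\;\leq\;\sqrt{2n}\,A_n(H)\;\leq\;\int_0^1H(t)\,dt
$$
for all $n,m\in\mathbb{N}$, the second inequality being trivial if the last
integral is infinite. Let $n\rightarrow\infty$ and then $m\rightarrow\infty$.
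\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{second}}]
(1) Put $T:=1-e^{1-n}$, so that $\ell(T)=n$. The substitution $x=\ell(t)$,
$dx=dt/(1-t)$, gives
\[
\begin{split}
\int_0^TH(t)\,dt&\leq c_1\int_1^nx^{-\alpha}\,dx
\leq\frac{c_1n^{1-\alpha}}{1-\alpha},\\
\int_T^1(1-t)H^2(t)\,dt&\leq c_1^2\int_n^\infty x^{-2\alpha}\,dx
=\frac{c_1^2n^{1-2\alpha}}{2\alpha-1}.
\end{split}
\]
If $n=1$, then $T=0$ and the second line already bounds $A_1^2(H)$ as required.
If $n\geq2$, split $[0,T]$ into $n-1$ intervals by Lemma \ref{upper} and use
$[T,1]$ as the last interval. Since $2(n-1)\geq n$, we get
$$
A_n^2(H)\leq\frac1n\left(\frac{c_1n^{1-\alpha}}{1-\alpha}\right)^2
+\frac{c_1^2n^{1-2\alpha}}{2\alpha-1},
$$
which is the assertion.

(2) Put $s_k:=1-2^{-k}(1-s)$ for $0\leq k\leq n-1$. The net
$\rho:=\{0,s_0,\dots,s_{n-1},1\}$ has at most $n+1$ intervals, and the one
starting at $s_k$ has length at least $(1-s_k)/2$. Moreover
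$\ell(s_k)=\ell(s)+k\log2\leq n\ell(s)$, because $\ell(s)\geq1$. Lemma
\ref{lower} therefore gives
$$
2\sqrt{n}\,A_n(H)\geq L(H,\rho)\geq\frac12\sum_{k=0}^{n-1}(1-s_k)H(s_k)
\geq\frac{n}{2c_2\,(n\ell(s))^{\alpha}},
$$
and it remains to divide by $2\sqrt{n}$.
\end{proof}


\section{Application: Approximation of stochastic integrals}

We record what Theorem \ref{first} says in the two basic models. Let $W$ be a
standard Brownian motion on $[0,1]$ with augmented natural filtration
$(\mathcal{F}_t)_{t\in[0,1]}$. Take either $X_t=W_t$ and $\sigma(x)=1$, or
$X_t=e^{W_t-t/2}$ and $\sigma(x)=x$. Let $Z=f(X_1)\in L_2$ for a Borel function
$f$, and let $F(t,x):=\mathbb{E}(Z\,|\,X_t=x)$ for $t\in[0,1)$.

\begin{definition}
For $\tau=(t_i)_{i=0}^n\in\mathcal{T}_n$ put
$$
a_X(Z,\tau):=\inf\left\Vert Z-\mathbb{E}Z
-\sum_{i=1}^nv_{i-1}(X_{t_i}-X_{t_{i-1}})\right\Vert_{L_2},
$$
where each $v_{i-1}$ ranges over the $\mathcal{F}_{t_{i-1}}$-measurable simple
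random variables. Put also
$$
a_n^X(Z):=\inf_{\tau\in\mathcal{T}_n}a_X(Z,\tau),\qquad
H_XZ(t):=\left\Vert\sigma^2(X_t)\frac{\partial^2F}{\partial x^2}(t,X_t)
\right\Vert_{L_2}.
$$
\end{definition}

The link with Section 2 is the following known result. We quote it in the form
given in \cite[Lemma 4.3 and Theorem 4.4]{Sep}.

\begin{theorem}\emph{\cite[Lemmas 3.2 and 5.3]{GG},
\cite[Lemmas 3.9 and 3.10]{GH}}\label{link}
The function $H_XZ$ is finite, continuous and increasing on $[0,1)$. There is a
constant $c=c(\sigma)\geq1$ such that, for every time net $\tau$,
$$
c^{-1}A(H_XZ,\tau)\leq a_X(Z,\tau)\leq c\,A(H_XZ,\tau).
$$
\end{theorem}

\begin{corollary}\label{stoch}
With $c$ as above and $I:=\int_0^1H_XZ(t)\,dt\in[0,\infty]$,
$$
\frac{I}{\sqrt2\,c}\leq\liminf_{n\rightarrow\infty}\sqrt{n}\,a_n^X(Z)
\leq\sup_{n\in\mathbb{N}}\sqrt{n}\,a_n^X(Z)\leq\frac{c\,I}{\sqrt2}.
$$
\end{corollary}

\begin{proof}
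Take the infimum over $\tau\in\mathcal{T}_n$ in Theorem \ref{link} and apply
Theorem \ref{first} to $H_XZ$.
\end{proof}

\begin{remark}
Corollary \ref{stoch} recovers \cite[Corollary 4.5]{Sep} for these two processes.
It also shows that if the rate $1/\sqrt{n}$ fails, then
$\sqrt{n}\,a_n^X(Z)\rightarrow\infty$, so that the rate fails along every
subsequence. In the other applications of \cite[Sections 4 and 5]{Sep}, including
those to general and to $d$-dimensional diffusions, Theorems \ref{first} and
\ref{second} can be substituted directly for the two main theorems of that paper.
\end{remark}


\begin{thebibliography}{9}

\bibitem{BS}
D.~L. Barrow and P.~W. Smith,
\emph{Asymptotic properties of best $L_2[0,1]$ approximation by splines with
variable knots},
Quart. Appl. Math. \textbf{36} (1978), 293--304.

\bibitem{BH}
H.~G. Burchard and D.~F. Hale,
\emph{Piecewise polynomial approximation on optimal meshes},
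J. Approx. Theory \textbf{14} (1975), 128--147.

\bibitem{GG}
C.~Geiss and S.~Geiss,
\emph{On approximation of a class of stochastic integrals and interpolation},
Stoch. Stoch. Rep. \textbf{76} (2004), 339--362.

\bibitem{GH}
S.~Geiss and M.~Hujo,
\emph{Interpolation and approximation in $L_2(\gamma)$},
J. Approx. Theory \textbf{144} (2007), 213--232.

\bibitem{GL}
S.~Graf and H.~Luschgy,
\emph{Foundations of Quantization for Probability Distributions},
Lecture Notes in Math. 1730, Springer, Berlin, 2000.

\bibitem{Hujo}
M.~Hujo,
\emph{Is the approximation rate for European pay-offs in the Black--Scholes model
always $1/\sqrt{n}$?},
J. Theoret. Probab. \textbf{19} (2006), 190--203.

\bibitem{SY}
J.~Sacks and D.~Ylvisaker,
\emph{Designs for regression problems with correlated errors},
Ann. Math. Statist. \textbf{37} (1966), 66--89.

\bibitem{Sep}
H.~Sepp\"al\"a,
\emph{Optimal approximation rate of certain stochastic integrals},
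arXiv:0901.2777 (2009). All statement numbers and comparisons refer to this
version.

\end{thebibliography}

\end{document}
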